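\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\grpz{{\mathbb Z}}
\def\qed{{\hfill $\Box$}}
\def\la{\langle}
\def\ra{\rangle}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}

\begin{document}
\title{Exceptional moduli for the Chung-Diaconis-Graham random process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chung-Diaconis-Graham process is $X_{n+1}=2X_n+b_n\pmod p$, with $p$ odd and the $b_n$ independent and uniform on $\{-1,0,1\}$. Hildebrand showed that for some $c>1$ it is far from uniform after $c\log_2p$ steps for all large $p$. Eberhard and Varj\'u showed that the supremum of such $c$ is $c_*=1.01136\dots$. We count the moduli for which the lower bound holds with a larger constant. For $c_*<c<1.475$, there are $Q^{2-c+o(1)}$ primes $p\le Q$ which need more than $c\log_2p$ steps, and the upper bound in this count holds for $c\le1.9$. For odd moduli we find the sharp count at all later times, and the constant in the worst-case mixing time.
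\end{abstract}

\section{Introduction}

The random process studied by Chung, Diaconis, and Graham in \cite{cdg} is
\[
X_{n+1}=2X_n+b_n\pmod p,
\]
with $p$ odd, $X_0=0$, and $b_0,b_1,\dots$ independent and uniform on $\{-1,0,1\}$. Write $P_n$ for the law of $X_n$ and $U$ for the uniform law on $\grpz/p\grpz$. The variation distance
\[
\|P_n-U\|=\frac12\sum_{s\in\grpz/p\grpz}|P_n(s)-1/p|
\]
does not increase with $n$. We fix $0<\epsilon<1$ and let $\tau(p)=\tau_\epsilon(p)$ be the least $n$ with $\|P_n-U\|\le\epsilon$.

It is shown in \cite{cdg} that $\tau(p)=O(\ln p\ln\ln p)$, that this order is attained for $p=2^t-1$, and that a multiple of $\ln p$ steps suffices for almost all odd $p$. Hildebrand~\cite{mvh09} proved a lower bound for every odd $p$: if $n<1.004\log_2p$, then $\|P_n-U\|\to1$. See also \cite{mvh19}. Eberhard and Varj\'u~\cite{ev} found the best constant. Let $H_n$ be the entropy, in bits, of the integer $Y_n=\sum_{i=0}^{n-1}2^ib_i$, and put
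\[
\alpha=\lim_{n\to\infty}H_n/n=0.98876\dots,\qquad c_*=1/\alpha=1.01136\dots.
\]
The numerical value is due to Hare, Hare, Morris, and Shen~\cite{hhms}. By \cite{ev}, Hildebrand's bound holds with any constant less than $c_*$, while $\tau(p)\sim c_*\log_2p$ for almost all odd $p$ and for almost all primes.

This leaves the question of how many moduli obey the lower bound with a constant $c>c_*$. The large sieve estimate in \cite{ev}, when optimized, shows that at most $Q^{2-c/c_*+o(1)}$ primes up to $Q$ do so, for $c\le2$. That exponent tends to $1$ as $c$ decreases to $c_*$. We shall find the true exponent, which does not.

\begin{theorem}\label{mainthm}
Let $M_1(Q,c)$ be the number of odd primes $p\le Q$ with $\tau(p)>c\log_2p$. If $c_*<c\le1.9$, then
\[
M_1(Q,c)\le Q^{2-c+o(1)}\qquad(Q\to\infty).
\]
If $c_*<c<1.475$, then $M_1(Q,c)=Q^{2-c+o(1)}$.
\end{theorem}

Thus the exponent jumps from $1$ to $2-c_*=0.98863\dots$ as $c$ passes $c_*$. It follows that $\tau(p)\sim c_*\log_2p$ outside a set of primes which has at most $Q^{2-c_*}$ elements up to $Q$ for large $Q$, and that no smaller exponent is possible. The number $1.475$ comes from what is known about primes in short intervals. We do not determine the exponent for larger $c$.

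For odd moduli, small divisors change the answer. Here \cite{ev} gives at most $Q\exp(-c'(\ln Q)^{0.49})$ exceptions and remarks that $0.49$ can be raised to $1/2$. Put
\[
\rho=\prod_{i\ge1}\frac{|1+2\cos(2\pi/2^i)|}{3}=0.08343\dots,\qquad
\kappa=2\ln(1/\rho)=4.967\dots.
\]
The next theorem is easier, and its proof introduces tools needed for Theorem~\ref{mainthm}.

\begin{theorem}\label{oddthm}
Fix $\eta>0$. Let $M_2(Q,n)$ be the number of odd $p\le Q$ with $\|P_n-U\|>\epsilon$.
\begin{enumerate}
\item[(a)] There is $\eta'>0$ such that $\|P_n-U\|\ge1-p^{-\eta'}$ whenever $p$ is large and $n\le(c_*-\eta)\log_2p$.
\item[(b)] Uniformly for $(c_*+\eta)\log_2Q\le n\le(\kappa^{-1}-\eta)(\log_2Q)\ln\ln Q$,
\[
M_2(Q,n)=Q\,2^{-(\kappa+o(1))n/\ln n}\qquad(Q\to\infty).
\]
\item[(c)] If $Q$ is large and $n\ge(\kappa^{-1}+\eta)(\log_2Q)\ln\ln Q$, then $M_2(Q,n)=0$.
\end{enumerate}
In particular, the maximum of $\tau(p)$ over odd $p\le Q$ is asymptotic to $\kappa^{-1}(\log_2Q)\ln\ln Q$.
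\end{theorem}

Part (a) is in \cite{ev} with the error term $O(1/\ln p)$. The lower bound in (b) rests on the argument of \cite{cdg} for $2^t-1$, whose constant is explicit in \cite{mvh06}. The new assertions in (b) and (c) are the matching upper bounds.

\section{Proof of Theorem~\protect\ref{oddthm}}

Write $e(x)=e^{2\pi ix}$, let $\la x\ra$ be the distance from $x$ to $\grpz$, and put $\hat\nu(\xi)=\sum_x\nu(x)e(x\xi)$. Integrals are over $[0,1]$. The letter $C$ denotes constants which may depend on fixed parameters but not on $n$, $p$, or $Q$. Let $\mu_n$ be the law of $Y_n$. Reversing the order of the $b_i$ shows that $Y_n$ mod $p$ has law $P_n$. Put
\[
f(\xi)=\frac{1+2\cos2\pi\xi}{3},\qquad
w_n(\xi)=|\hat\mu_n(\xi)|^2=\prod_{i=0}^{n-1}f(2^i\xi)^2.
\]

As in \cite{ev}, we begin by discarding atypical values of $Y_n$.

\begin{proposition}\label{trunc}
For each $\zeta>0$ there is $\gamma>0$ such that the following holds for large $n$. There is an event $G$, determined by $b_0,\dots,b_{n-1}$, with $P(G)\ge1-2^{-\gamma n}$, such that $\nu(x)=P(G,\,Y_n=x)$ is at most $2^{-(\alpha-\zeta)n}$ and is nonzero for at most $2^{(\alpha+\zeta)n}$ values of $x$.
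\end{proposition}

{\it Proof}: Fix $L\ge4/\zeta$ with $|H_L/L-\alpha|\le\zeta/4$, and let $k=\lfloor n/L\rfloor$. Grouping the $b_i$ gives $Y_n=\sum_{i=0}^k2^{iL}Z_i$, where the $Z_i$ are independent, $|Z_i|<2^L$, and $Z_0,\dots,Z_{k-1}$ have law $\mu_L$. Let $G$ be the event
\[
\Big|kH_L+\sum_{i<k}\log_2\mu_L(Z_i)\Big|\le\zeta n/4.
\]
Hoeffding's inequality gives the bound on $P(G)$. At most $2^{L+1+kH_L+\zeta n/4}$ tuples $(Z_0,\dots,Z_k)$ occur on $G$, and each has probability at most $2^{-kH_L+\zeta n/4}$. A value of $Y_n$ comes from at most $2^k$ tuples, since $Y_n,Z_0,\dots,Z_{i-1}$ determine $Z_i$ mod $2^L$. The proposition follows.\qed

For part (a) we may take $n=\lfloor(c_*-\eta)\log_2p\rfloor$. If $\zeta$ is small, the support of $\nu$ has at most $p^{1-\eta\alpha/2}$ points, and (a) follows.

If instead $n\ge(c_*+\eta)\log_2Q$, we can choose $G$ and $\gamma>0$ so that
\begin{equation}\label{choice}
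P(G)\ge1-2^{-\gamma n},\qquad Q\max\nu\le2^{-\gamma n}.
\end{equation}
Then $|\hat\nu-\hat\mu_n|\le2^{-\gamma n}$. The Cauchy-Schwarz inequality and Parseval's identity give $\|P_n-U\|\le2^{-\gamma n}+\frac12\Delta(p)^{1/2}$, where
\begin{equation}\label{delta}
\Delta(p)=\sum_{r=1}^{p-1}|\hat\nu(r/p)|^2
=p\sum_{x\equiv x'\ ({\rm mod}\ p)}\nu(x)\nu(x')-P(G)^2.
\end{equation}
The same argument without truncation gives $4\|P_n-U\|^2\le\sum_{r=1}^{p-1}w_n(r/p)$.

For a binary word $u=u_1\dots u_\ell$, put $\xi_u=\sum_iu_i2^{-i}$ and $I_u=[\xi_u,\xi_u+2^{-\ell})$. The {\it weight} of $u$ is $w(u)=\sup_{I_u}w_\ell$. The weight of a word is at most the product of the weights of any disjoint segments of it. For real $j\ge1$ define
\[
\delta(j)=\begin{cases}
0.02-0.036(j-1)&\text{if }1\le j\le3/2,\\
0.002&\text{if }3/2\le j\le3,\\
0.002\cdot9^{3-j}&\text{if }j\ge3.
\end{cases}
\]
Note that
\begin{equation}\label{deltabounds}
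\delta(j)\le0.02,\qquad(j-1)\delta(j)\le0.004.
\end{equation}

\begin{proposition}\label{moments}
There is an absolute constant $C$ such that for all $j\ge1$ and $\ell\ge0$, the sum of $w(u)^j$ over words of length $\ell$ is at most $C2^{\delta(j)\ell}$.
\end{proposition}

{\it Proof}: Suppose $g\ge|f|^{2j}$ is a trigonometric polynomial of degree at most $3$, and put $g_\ell(\xi)=\prod_{i<\ell}g(2^i\xi)$. Bernstein's inequality in $L^1$ gives
\[
\sum_uw(u)^j\le2^\ell\int g_\ell+\int|g_\ell'|\le(1+6\pi)2^\ell\int g_\ell.
\]
Also $2^\ell\int g_\ell=\int{\mathcal L}^\ell1$, where ${\mathcal L}h(\xi)=(gh)(\xi/2)+(gh)((\xi+1)/2)$.

For $j=1$ take $g=f^2$. For $j=3/2$ put $z=3f(\xi)\in[-1,3]$ and take
\[
216g=8z^3+(3-z)(z-1)^2=60+90\cos2\pi\xi+52\cos4\pi\xi+14\cos6\pi\xi.
\]
Here $g\ge|f|^3$, because $(3+x)(1+x)^2\ge16x^3$ for $0\le x\le1$. On the coefficients of $h_0+2h_1\cos2\pi\xi$ and of $h_0+2h_1\cos2\pi\xi+2h_2\cos4\pi\xi$, respectively, ${\mathcal L}$ acts by the matrices
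\[
\frac19\begin{pmatrix}6&8\\2&4\end{pmatrix},\qquad
\frac1{108}\begin{pmatrix}60&90&52\\26&52&60\\0&7&26\end{pmatrix}.
\]
The first has largest eigenvalue $(5+\sqrt{17})/9<2^{0.02}$; this number appears in \cite{cdg}. The second multiplies each entry of the column vector $(19620,10000,853)$ by at most $108.14/108<2^{0.002}$. This proves the cases $j=1$ and $j=3/2$. H\"older's inequality and the bound $w(u)\le1$ give the range $1\le j\le3$.

Finally, $f(\xi)^2\le1/9$ when $\la\xi\ra\ge1/4$. So each $i$ with $u_i\ne u_{i+1}$ contributes a factor at most $1/9$ to $w(u)$, and the sum is at most $2(1+9^{-j})^\ell$. This suffices for $j\ge3$, since $9^{-3}/\ln2<0.002$.\qed

In particular,
\begin{equation}\label{ltwo}
\sum_x\mu_\ell(x)^2=\int w_\ell\le C2^{-0.98\ell}.
\end{equation}
Let $\cF_t$ be the set of fractions mod $1$ with odd denominator at most $2^t$. Doubling permutes $\cF_t$, and its points are $4^{-t}$-separated. Split $w_n$ into $k$ blocks of length $2t$ and apply H\"older's inequality. This gives
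\begin{equation}\label{farey}
\sum_{\xi\in\cF_t}w_n(\xi)^s\le\sum_{\xi\in\cF_t}w_{2t}(\xi)^{ks}\le C2^{2t\delta(ks)}
\qquad(2kt\le n,\ ks\ge1).
\end{equation}

Let $\Phi(\xi)=\prod_{i\ge1}f(\xi/2^i)$. It is the Fourier transform of the bounded random variable $\sum_{i\ge1}2^{-i}b_i$, so it is Lipschitz. We have $\Phi(1)=-\rho$. Moreover
\begin{equation}\label{phimax}
|\Phi(m)|\le\rho\qquad\text{for all integers }m\ne0.
\end{equation}
Indeed, $\Phi$ is even and $\Phi(2m)=\Phi(m)$, so it is enough to consider odd $m\ge3$. The factors with $i=1$ and $i=2$ then have modulus $1/3$, and $m/2^i\in[1/4,1/2)$ for some $i\ge3$. Hence $|\Phi(m)|\le1/27<\rho$.

The next proposition sharpens the count of digit changes used in \cite{cdg}.

\begin{proposition}\label{separated}
Fix $0<\zeta<1$ and let $t=\lfloor(1-\zeta)\kappa n/\ln n\rfloor$. Suppose that a set $\cF$ of nonzero points mod $1$ is permuted by doubling and that $\cF\cup\{0\}$ is $2^{-t}$-separated. Then $\sum_{\xi\in\cF}w_n(\xi)\to0$ as $n\to\infty$, uniformly in $\cF$.
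\end{proposition}

{\it Proof}: Put $\rho_1=\rho^{1-\zeta/2}>\rho$. We claim that for some $L$,
\begin{equation}\label{local}
w_{2L}(\xi)\le\rho_1^2\qquad\text{whenever }\la2^L\xi\ra\ge1/4.
\end{equation}
Otherwise compactness gives points $\xi_i$ mod $1$, for $i\in\grpz$, with $\xi_{i+1}=2\xi_i$, $\la\xi_0\ra\ge1/4$, and $\prod_i|f(\xi_i)|\ge\rho_1$. Then $\la\xi_i\ra\to0$ as $|i|\to\infty$. Letting $i\to-\infty$ shows that $\xi_i\equiv2^iz$ for some real $z\ne0$. Letting $i\to\infty$ shows that some $m=2^iz$ is an integer. The product equals $|\Phi(m)|$, contrary to (\ref{phimax}).

Let $\ell=t+2L$ and $k=\lfloor n/\ell\rfloor$. As in (\ref{farey}), $\sum_\cF w_n\le\sum_\cF w_\ell^k$. For $\xi\in\cF$, mark $i\in\{0,\dots,t\}$ if the binary digits of $\xi$ in places $L+i+1$ and $L+i+2$ differ. By the separation hypothesis applied to $2^L\xi$, some $i$ is marked, and a given marked set comes from at most two points $\xi$.

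Going from left to right, choose marked indices greedily at mutual distances at least $2L$. If $m$ are chosen, then $w_\ell(\xi)\le\rho_1^{2m}$ by (\ref{local}). At most $\binom{t+1}{m}4^{Lm}$ marked sets give this value of $m$. Therefore
\[
\sum_\cF w_n\le2\big((1+4^L\rho_1^{2k})^{t+1}-1\big).
\]
This tends to $0$, because $\rho_1^{2k}=n^{-(1-\zeta/2)/(1-\zeta)+o(1)}$.\qed

{\it Proof of (c)}: If $\zeta$ is small, the value $t$ in Proposition~\ref{separated} is at least $\log_2Q$. Take $\cF=\{r/p:1\le r<p\}$.\qed

{\it Proof of the upper bound in (b)}: Let $\nu$ satisfy (\ref{choice}). Fix a small $\zeta$, and let $t_0=\lfloor(1-\zeta)\kappa n/\ln n\rfloor$. Apply (\ref{farey}) with $t=2t_0$, $s=1/2$, and $k=\lfloor n/(4t_0)\rfloor\ge(\ln n)/20-1$. Then $\delta(k/2)\le Cn^{-0.054}$. Since $|\cF_{2t_0}|=2^{o(n)}$, for large $n$ we get
\[
\sum_{\xi\in\cF_{2t_0}}|\hat\nu(\xi)|\le2^{n^{0.95}}.
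\]
The points of $\cF_{2t_0}$ with $|\hat\nu|<2^{-2n^{0.95}}$ thus contribute $o(1)$ to $\Delta(p)$. Let ${\mathcal D}$ be the set of reduced denominators of the other nonzero points. Then $|{\mathcal D}|\le2^{3n^{0.95}}$.

Exclude every $p$ with divisors $d,d'\in{\mathcal D}$, possibly equal, whose least common multiple exceeds $2^{t_0}$. This excludes at most $Q2^{-(1-o(1))t_0}$ moduli. For any other $p$, Proposition~\ref{separated} applies to the reduced fractions whose denominators lie in ${\mathcal D}$ and divide $p$. So these also contribute $o(1)$ to $\Delta(p)$.

It remains to treat denominators $d>4^{t_0}$. Let $W(d)$ be the sum of $|\hat\nu(r/d)|^2$ over reduced residues $r$ mod $d$. The large sieve inequality \cite{mv} states that if $\sigma$ is supported on $M$ consecutive integers, then
\[
\sum_{d\le D}\ \sum_{r\bmod d,\ (r,d)=1}|\hat\sigma(r/d)|^2\le(D^2+M)\sum_x|\sigma(x)|^2.
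\]
For $2t>n$, this gives $\sum_{d\le2^t}W(d)\le C4^t\max\nu$. For $2t\le n$, condition on $b_{2t},\dots,b_{n-1}$. This writes $\nu$ as an average of translates of functions $\sigma$ with $0\le\sigma\le\mu_{2t}$. By convexity and (\ref{ltwo}), $\sum_{d\le2^t}W(d)\le C2^{0.04t}$. Summing over dyadic ranges,
\[
\sum_{4^{t_0}<d\le Q}W(d)/d\le C2^{-t_0}+CQ\max\nu\le C2^{-t_0}.
\]
By Markov's inequality, the divisors $d>4^{t_0}$ of $p$ contribute at most $1/n$ to $\Delta(p)$ for all but $CnQ2^{-t_0}$ moduli $p\le Q$. Now let $\zeta\to0$.\qed

{\it Proof of the lower bound in (b)}: We follow \cite{cdg} and \cite{mvh06}. Let $t=\lceil(1+\zeta)\kappa n/\ln n\rceil$, $d=2^t-1$, and $k=\lceil n/t\rceil$. For small fixed $\zeta$ we have $d\le Q$. Consider the process mod $d$ at time $kt$. Its Fourier coefficient at $r$ is $\Pi(r)^k$, where
\[
\Pi(r)=\prod_{i<t}f(2^ir/d)=\frac{\Phi(r+r/d)}{\Phi(r/d)},
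\]
the second equality holding for $0\le r\le d/2$. Note that $\Pi(2r)=\Pi(r)$.

Put $L=\lceil3\log_2t\rceil$. For $L\le i\le t-L$ we have
\[
\Phi(2^i-1)=\Phi(1-2^{-i})\prod_{m=1}^if(2^{-m})=\rho^2+O(2^{-L}),
\]
and so $\Pi(2^i-1)=\rho^2+O(2^{-L})$. The statistic $t^{-1}\sum_{i<t}e(2^ix/d)$ has mean $\Pi(1)^k=(-\rho)^k+O(k2^{-t})$ and variance
\[
t^{-1}\sum_{i<t}\Pi(2^i-1)^k-\Pi(1)^{2k}=O(L/t).
\]
Under $U$ it has mean $0$ and variance $1/t$. Since $\rho^{2k}\ge\rho^2n^{-1/(1+\zeta)}$, Chebyshev's inequality shows that the distance from uniform mod $d$ tends to $1$.

The same then holds at time $n\le kt$, and for each of the at least $Q/(4d)$ odd multiples of $d$ up to $Q$. Now let $\zeta\to0$.\qed

\section{Overview of the Proof of Theorem~\protect\ref{mainthm}}

The lower bound comes from primes just above a power of $2$ and is proved in Section~\ref{secpower}. The main work is the upper bound. Fix $c_*<c\le1.9$ and $0<\eta<0.01$. For large $t$ put
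\[
Q=2^t,\qquad n=\lfloor ct\rfloor,\qquad N=2^n,\qquad K=N/Q,\qquad T=N^\eta.
\]
Since $c_*>1.011$,
\begin{equation}\label{sizes}
N^{0.0108}\le K\le Q^{0.9},\qquad Q/K\ge N^{0.05}.
\end{equation}
We write $x\lesssim x'$ if $x\le N^{o(1)}x'$, where the $o(1)$ depends only on $c$ and $\eta$. Let $Y_n'$ be an independent copy of $Y_n$, and put
\[
Z(p)=p\,P\big(Y_n\equiv Y_n'\ ({\rm mod}\ p),\ Y_n\ne Y_n'\big).
\]

\begin{proposition}\label{collision}
We have $Z(p)\le1+O(1/n)$ for all primes $p\in(Q,2Q)$ apart from $\lesssim N^{4\sqrt\eta}Q/K$ exceptions.
\end{proposition}

This implies the upper bound. Choose $\nu$ as in (\ref{choice}), with $2Q$ in place of $Q$. Since $\nu\le\mu_n$, formula (\ref{delta}) gives
\[
\Delta(p)\le p\max\nu+Z(p)-P(G)^2\le C/n
\]
for the unexceptional primes. So $\tau(p)\le n\le c\log_2p$ for these primes. As $Q/K\le2Q^{2-c}$, it remains only to sum over $t$ and let $\eta\to0$.

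The idea behind Proposition~\ref{collision} is as follows. One word of length $n$ lies near a fraction with denominator $p$ for at most about $Q/K$ primes. A word of weight $2^{-y}$ can do harm only in the company of about $2^y$ others, so we count pairs of words. A pair usually serves far fewer primes than a single word, unless it satisfies a small linear relation. We shall show that such pairs are rare outside a short list of relations. A related division of pairs of frequencies according to their linear relations appears in Maynard~\cite{maynard}.

For $0\le y\le2n$, let $\Omega_y$ be the set of words of length $n$ with $2^{-y}\le w(u)<2^{1-y}$. Call $u$ {\it major} if $\la d\xi_u\ra\le K^2/Q$ for some integer $1\le d\le K^3$. With $C$ a suitable fixed constant, call a set $\Omega\subseteq\Omega_y$
\begin{itemize}
\item {\it small} if $|\Omega|^2\le C4^y\min(K,Q/K)$;
\item {\it diffuse} if $K\le Q^{0.05}$, $y>0$, $|\Omega|\le C2^{9y/5}$, and $\Omega$ has no major word.
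\end{itemize}
Each $\Omega_y$ is either small or the disjoint union of a small set and a diffuse set. To see this, note that Proposition~\ref{moments} gives
\[
|\Omega_y|\le C2^yN^{0.02},\qquad|\Omega_y|\le C2^{3y/2}N^{0.002}.
\]
If $c\ge1.05$, then $K\ge N^{0.04}$, and the first bound shows that $\Omega_y$ is small. Suppose $c<1.05$. If $y\le n/150$, the second bound gives $|\Omega_y|^2\le C4^yN^{0.0107}$, so $\Omega_y$ is small by (\ref{sizes}). If $y>n/150$, the second bound shows that the words of $\Omega_y$ which are not major form a diffuse set.

It remains to check that the major words in $\Omega_y$ form a small set when $c<1.05$. Put $k=\log_2K$. A major word has $\xi_u$ within $K^2/Q=K^3/N$ of a fraction with denominator at most $K^3$. Such fractions are $K^{-6}$-separated and $4K^8<Q$, so the first $6k+1$ letters determine the fraction. There are then at most three choices for the first $n-3k$ letters. Apply Proposition~\ref{moments} to the first $6k+1$ and the last $3k$ letters. It shows that the major words have total weight at most $CK^{0.18}$, which suffices.

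We have now divided $\bigcup_y\Omega_y$ into $O(n)$ small or diffuse sets. Fix a smooth even function $0\le\psi\le1$ which equals $1$ on $[-2,2]$ and vanishes outside $[-4,4]$. Let $F_\Omega$ equal $w_n$ on $\bigcup_{u\in\Omega}I_u$ and $0$ elsewhere. Put
\[
D(\theta)=\sum_{k\ne0}\psi(k/K)e(k\theta),\qquad
S_\Omega(q)=\int F_\Omega(\xi)D(q\xi)\,d\xi.
\]
Let $R_\Omega(p)$ be the number of pairs $(u,r)$ with $u\in\Omega$, $1\le r<p$, and $|\xi_u-r/p|\le2T/N$. Two lemmas handle the two kinds of sets.

\begin{lemma}\label{lemsmall}
If $\Omega\subseteq\Omega_y$ is small, the number of primes $p\in(Q,2Q)$ with $R_\Omega(p)>2^y/n^2$ is $\lesssim N^{4\sqrt\eta}Q/K$.
\end{lemma}

\begin{lemma}\label{lemdiffuse}
If $\Omega\subseteq\Omega_y$ is diffuse, then $\sum_{Q<q<2Q}S_\Omega(q)^2\lesssim T/N$.
\end{lemma}

{\it Proof of Proposition~\ref{collision} from the lemmas}: Since $|Y_n-Y_n'|<2N$, we have $Z(p)=p\int w_n(\xi)D(p\xi)\,d\xi$. Words of weight less than $N^{-2}$ contribute $O(1/N)$. Put
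\[
V(\xi)=\sum_{x\in\grpz}\psi\Big(\frac{x}{pK}\Big)e(x\xi).
\]
Then $\int w_nV=1$ and $pD(p\xi)=\sum_{r=0}^{p-1}V(\xi-r/p)-p$. By Poisson summation, $|V|\le CN$ everywhere and $|V(\xi)|\le CN^{-2}$ for $\la\xi\ra\ge T/N$. Since $2T/N<1/p$, a small set $\Omega\subseteq\Omega_y$ therefore satisfies
\[
pS_\Omega(p)\le\int F_\Omega V+C2^{-y}R_\Omega(p)+O(1/N).
\]
A diffuse set has no major word, so $\la\xi\ra\ge T/N$ on its intervals. Hence the integrals $\int F_\Omega V$ over the small sets add up to $1+O(1/N)$. We obtain
\[
Z(p)\le1+C\sum_{\Omega\text{ small}}2^{-y}R_\Omega(p)+\sum_{\Omega\text{ diffuse}}pS_\Omega(p)+O(n/N).
\]
By Lemma~\ref{lemdiffuse}, the number of $p$ for which a given term of the last sum exceeds $n^{-2}$ is $\lesssim TQ^2/N=TQ/K$. Lemma~\ref{lemsmall} treats the other sum.\qed

\section{Number of Pairs of Words with a Relation}

Let $u$ and $u'$ be words of the same length $\ell$. A {\it relation of height $A$} for $(u,u')$ is a nonzero integer vector $(a,a')$ with
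\[
|a|,|a'|\le A,\qquad\la a\xi_u+a'\xi_{u'}\ra\le4A2^{-\ell}.
\]
Its {\it direction} is the line which it spans. Both lemmas depend on the following count.

\begin{lemma}\label{lempairs}
Let $y>0$ and $\Omega\subseteq\Omega_y$. There is a set $\cE$ of directions, with $|\cE|\lesssim2^{y/5}$, which has the following property. For each integer $h$ with $\eta n\le h\le2n$, the number of pairs in $\Omega^2$ having a relation of height $2^h$ with direction outside $\cE$ is $\lesssim2^{2y+h}$.
\end{lemma}

{\it Proof}: We construct a set $\cE_h$ for each $h$ and take the union. Put
\[
A=2^h,\qquad\ell=3h+8,\qquad j=1+\frac{h}{4y},\qquad\delta=\delta(j).
\]
All relations below have height $A$. Give a pair of words $(v,v')$ the {\it mass} $(w(v)w(v'))^j$. By Proposition~\ref{moments}, the pairs of length $m$ have total mass at most $C2^{2\delta m}$.

Call a pair of words of length $\ell$ {\it rigid} if it has a relation and all its relations have the same direction. Call it {\it degenerate} if it has relations in two directions. For a direction $\omega$, consider the pairs whose length is in $[\ell,2\ell]$ and whose first $\ell$ letters form a rigid pair with direction $\omega$. Let $s(\omega)$ be their total mass. Then
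\begin{equation}\label{ssum}
\sum_\omega s(\omega)\le C\ell\,2^{4\delta\ell}.
\end{equation}
Let $\cE_h=\{\omega:s(\omega)>1\}$. By (\ref{deltabounds}),
\[
|\cE_h|\le Cn2^{12\delta h}=Cn2^{48(j-1)\delta y}\le Cn2^{y/5}.
\]

We shall show that the pairs $(u,u')$ of length $n$ having a relation with direction outside $\cE_h$ have total mass $\lesssim2^{8\delta\ell}$. This proves the lemma. Indeed, each pair in $\Omega^2$ has mass at least $2^{-2jy}=2^{-2y-h/2}$, and $2^{8\delta\ell}\le C2^{0.48h}$. If $\ell>n$, the bound on the total mass is immediate, so suppose $\ell\le n$.

Let $(u,u')$ have a relation $(a,a')$ with direction $\omega\notin\cE_h$. For $0\le i\le n-\ell$, the {\it window at $i$} is the pair $(v,v')$ formed by the letters in places $i+1,\dots,i+\ell$. It also has the relation $(a,a')$. This is clear for $i=n-\ell$, and for smaller $i$ we have
\[
\la a\xi_v+a'\xi_{v'}\ra\le4A2^{i-n}+2A2^{-\ell}\le4A2^{-\ell}.
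\]
So every window is degenerate, or rigid with direction $\omega$.

We claim that if the windows at $i,i+1,\dots,i'-1$ are all degenerate, then the window at $i$ leaves at most $25$ possibilities for the letters of $(u,u')$ in places $i+1,\dots,i'$.

To see this, put $\theta_i=(2^i\xi_u,2^i\xi_{u'})\in{\mathbb R}^2$. A relation of the window at $i$ gives an affine function $\Lambda$ on ${\mathbb R}^2$ with integer coefficients, with that relation as its linear part, and with $|\Lambda(\theta_i)|\le6A2^{-\ell}$. Two relations in different directions give functions $\Lambda_1,\Lambda_2$ with a unique common zero $z_i$. By Cramer's rule,
\[
|\theta_i-z_i|_\infty\le12A^22^{-\ell}\le1.
\]
The window at $i$ determines $z_i-\lfloor\theta_i\rfloor$, where the integer part is taken in each coordinate.

Suppose the next window is also degenerate, and let $\Lambda$ be one of the two functions defining $z_{i+1}$. Consider the $3\times3$ determinant of the coefficients of $\Lambda_1(z)$, $\Lambda_2(z)$, and $\Lambda(2z)$. A column operation replaces the constant terms by the values at $\theta_i$. So the determinant has absolute value at most
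\[
6(2A)^2\cdot6A2^{-\ell}=144/256,
\]
and, being an integer, it is $0$. Thus $\Lambda(2z_i)=0$ for both choices of $\Lambda$, which means $z_{i+1}=2z_i$. Since also $\theta_{i+1}=2\theta_i$, we get $|\theta_i-z_i|_\infty\le2^{-(i'-1-i)}$. Each coordinate of $\theta_i-\lfloor\theta_i\rfloor$ thus lies in a known interval of length $4\cdot2^{-(i'-i)}$. This proves the claim.

Now choose disjoint rigid windows greedily from left to right, say at $i_1<\dots<i_m$. Here $0\le m\le1/\eta$. The places in $\{1,\dots,n-\ell\}$ which they do not cover form at most $m+1$ intervals, called {\it gaps}. The other uncovered places form a {\it tail} of length at most $\ell$.

If $\{i+1,\dots,i'\}$ is a gap, the greedy choice shows that the windows at $i,\dots,i'-1$ are degenerate. The {\it head} of a gap consists of its first $\ell$ places, or all of it if it is shorter. By the claim, the letters in the head determine those in the gap up to $25$ possibilities.

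Join each chosen window to the head of the gap immediately after it, if there is one. This gives $m$ blocks, each of a kind counted in $s(\omega)$. Given $i_1,\dots,i_m$, the pair $(u,u')$ is determined up to $25^{m+1}$ possibilities by these blocks, the head of the initial gap (if any), and the tail. These segments are disjoint, so the mass of $(u,u')$ is at most the product of their masses.

There are $n^{O(1/\eta)}$ choices of $m,i_1,\dots,i_m$. The initial head and the tail contribute a factor at most $C2^{4\delta\ell}$. If $m\ge1$, the blocks contribute at most
\[
\sum_{\omega\notin\cE_h}s(\omega)^m\le\sum_\omega s(\omega)\le C\ell\,2^{4\delta\ell}
\]
by (\ref{ssum}). The total mass is therefore $\lesssim2^{8\delta\ell}$.\qed

\section{Lattice Point Argument}

We use a standard fact. If a symmetric convex body in ${\mathbb R}^k$ contains $k$ independent points of a lattice, then the number of lattice points in it is at most $C_k$ times its volume divided by the covolume of the lattice. To prove it, triangulate the convex hull of these points, using all of them as vertices.

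{\it Proof of Lemma~\ref{lemsmall}}: First suppose $y\le2\eta n$. Proposition~\ref{moments} with $j=\eta^{-1/2}$ gives $|\Omega|\le C2^{jy+n/j}\le CN^{3\sqrt\eta}$. The fractions $r/p$ are distinct and $(2Q)^{-2}$-separated. So each word contributes to $R_\Omega(p)$ for at most $1+16TQ/K$ primes, and the lemma follows.

Now suppose $y>2\eta n$, so that $T\le2^{y/2}$. Take $\cE$ from Lemma~\ref{lempairs}. Let $R_\Omega(p)>2^y/n^2$, and consider ordered pairs $((u,r),(u',r'))$ of objects counted by $R_\Omega(p)$. Discard such a pair if $ar+a'r'\equiv0\pmod p$ for some coprime $a,a'$ with direction in $\cE$.

Since $p$ is prime, $r$ and the direction allow at most one $r'$. Each $r'$ allows at most $5T$ words $u'$. As $5T|\cE|\lesssim2^{0.7y}$, at least half of the ordered pairs are retained when $n$ is large. It is therefore enough to show that the number of retained tuples $(u,u',p,r,r')$ is $\lesssim4^yT^2Q/K$.

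Fix $(u,u')$. The retained vectors $(p,r,r')$ lie in the body
\[
|x_0|\le2Q,\qquad|x_0\xi_u-x_1|\le4T/K,\qquad|x_0\xi_{u'}-x_2|\le4T/K.
\]
They are primitive and have positive first coordinate. If they span a line, there is only one of them. If they span ${\mathbb R}^3$, there are at most $CT^2Q/K^2$.

Suppose they span a plane $ax_1+a'x_2=mx_0$, with $\gcd(a,a',m)=1$. Then $A_0=\max(|a|,|a'|)$ is positive, and by symmetry we may assume $A_0=|a'|$. Projection to $(x_0,x_1)$ maps the integer points of the plane bijectively onto a sublattice of $\grpz^2$ of index $A_0$. It maps the body to a parallelogram of area $32TQ/K$. So there are at most $CTQ/(KA_0)$ retained vectors. If $A_0>K$, this is again at most $CT^2Q/K^2$.

If $A_0\le K$, then $\gcd(a,a')$ is prime to $p$. Since the vectors were retained, the direction of $(a,a')$ is outside $\cE$. Also $\la a\xi_u+a'\xi_{u'}\ra\le4A_0T/N$. Let $2^h$ be the least power of $2$ which is at least $A_0T$. Then $(a,a')$ is a relation of height $2^h$, with $\eta n\le h\le2n$, and there are at most $CT^2Q/(K2^h)$ retained vectors.

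Now sum over $(u,u')$. By Lemma~\ref{lempairs} and the definition of a small set, the number of retained tuples is
\[
\lesssim|\Omega|^2\Big(1+\frac{T^2Q}{K^2}\Big)+\sum_{\eta n\le h\le2n}2^{2y+h}\frac{T^2Q}{K2^h}\lesssim\frac{4^yT^2Q}{K}.
\]
\qed

\section{Variance Argument}

{\it Proof of Lemma~\ref{lemdiffuse}}: Write $F=F_\Omega$ and $\hat F(x)=\int F(\xi)e(x\xi)\,d\xi$. Then $S_\Omega(q)=\sum_{k\ne0}\psi(k/K)\hat F(kq)$, and this number is real. Let
\[
\phi(q)=\left(\frac{\sin(\pi q/(4Q))}{\pi q/(4Q)}\right)^2,\qquad\phi(0)=1.
\]
This is at least $4/\pi^2$ for $|q|\le2Q$. By Poisson summation,
\begin{align*}
J(k,k')&:=\sum_{q\in\grpz}\phi(q)\hat F(kq)\hat F(k'q)\\
&=4Q\iint F(\xi)F(\xi')\max\big(0,1-4Q\la k\xi+k'\xi'\ra\big)\,d\xi\,d\xi'\ge0.
\end{align*}
So it suffices to bound the sum of $J(k,k')$ over $0<|k|,|k'|\le4K$. Take $\cE$ from Lemma~\ref{lempairs}.

First consider the terms whose direction lies in $\cE$. For one such direction write $(k,k')=g(a,a')$, with $a,a'$ coprime and nonzero. For each integer $x\ne0$,
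\[
\sum_{gq=x,\ |g|\le4K}\phi(q)\lesssim1.
\]
This follows from the divisor bound if $|x|\le N^3$, and from the decay of $\phi$ otherwise. We separate the terms with $q=0$, and apply the Cauchy-Schwarz inequality and Parseval's identity to the rest. With (\ref{ltwo}), this gives
\[
\sum_{0<|g|\le4K}J(ga,ga')\lesssim K\hat F(0)^2+\int F^2\lesssim KN^{-1.96}+|\Omega|4^{-y}/N.
\]
We have $|\cE|\lesssim2^{y/5}\le N^{0.4}$, $K\le N^{0.05}$, and $|\Omega|\le C2^{9y/5}$. So all directions in $\cE$ together contribute $\lesssim1/N$.

The other terms contribute at most $CQ4^{-y}N^{-2}$ times the number of tuples $(u,u',k,k',m)$ such that $u,u'\in\Omega$, $m\in\grpz$, $0<|k|,|k'|\le4K$, the direction of $(k,k')$ is outside $\cE$, and
\[
|k\xi_u+k'\xi_{u'}-m|\le9/Q.
\]
Fix $(u,u')$. Two solutions $(k_1,k_1',m_1)$ and $(k_2,k_2',m_2)$ satisfy
\[
\big|(k_1k_2'-k_2k_1')\xi_u-(m_1k_2'-m_2k_1')\big|\le72K/Q.
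\]
The coefficient of $\xi_u$ is at most $32K^2$ in absolute value. Since $u$ is not major, it is $0$. Then the integer $m_1k_2'-m_2k_1'$ is also $0$. Thus all solutions are multiples $g(a,a',m_0)$ of one primitive vector.

Let $g_0$ be the largest $|g|$ which occurs. There are at most $2g_0$ solutions, and
\[
|a|,|a'|\le4K/g_0,\qquad\la a\xi_u+a'\xi_{u'}\ra\le9K/(g_0N).
\]
Let $2^h$ be the least power of $2$ which is at least $4TK/g_0$. Then $\eta n\le h\le2n$, the vector $(a,a')$ is a relation of height $2^h$, and $g_0\le8TK2^{-h}$. By Lemma~\ref{lempairs}, the number of tuples is $\lesssim4^yTK$. These terms therefore contribute $\lesssim TQK/N^2=T/N$.\qed

This completes the proof of the upper bound in Theorem~\ref{mainthm}.

\section{Primes Just Above a Power of $2$}\label{secpower}

Let $c_*<c<c'<1.475$. Baker, Harman, and Pintz~\cite{bhp} proved that for large $x$, the interval $(x,x+x^{0.525}]$ contains at least a positive constant times $x^{0.525}/\ln x$ primes. Hence there are at least $2^{(2-c')t}/(Ct)$ primes with
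\[
2^t<p\le2^t+2^{(2-c')t}.
\]
Take such a prime and let $n=\lceil c(t+1)\rceil\ge c\log_2p$. Then
\[
|Y_n/p-Y_n/2^t|\le2^{n-c't}\to0.
\]
Also $Y_n/2^t\equiv\sum_{i<t}2^{i-t}b_i\pmod1$. So, as $t\to\infty$, the law of $X_n/p$ mod $1$ converges weakly to the law $\lambda$ of $\sum_{i\ge1}2^{-i}b_i$ mod $1$. This holds for any choice of the primes $p$.

The measure $\lambda$ is invariant and ergodic under doubling, being a factor of a Bernoulli shift. It is not Lebesgue measure, since $\Phi(1)\ne0$. It is therefore singular. So there are continuous functions $0\le g\le1$ on the circle with $\int g\,d\lambda-\int g(x)\,dx$ as close to $1$ as we wish. Testing $P_n-U$ against $s\mapsto g(s/p)$ shows that $\|P_n-U\|\to1$, uniformly over these primes.

Take $2^{t+1}\le Q<2^{t+2}$ and let $c'$ decrease to $c$. This gives $M_1(Q,c)\ge Q^{2-c-o(1)}$ and completes the proof of Theorem~\ref{mainthm}.\qed

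We now justify the consequence stated after the theorem. For $k\ge2$, let $E_k$ be the set of primes with $\tau_{1/k}(p)>(c_*+1/k)\log_2p$. These sets increase with $k$. Choose $Q_2<Q_3<\cdots$ tending to infinity so that $E_k$ has at most $Q^{2-c_*}$ elements up to $Q$ whenever $Q\ge Q_k$. The union of the sets $E_k\cap[Q_k,Q_{k+1})$ obeys the same bound. Outside it, $\tau(p)\sim c_*\log_2p$ by Theorem~\ref{oddthm}(a). The lower bound just proved rules out a smaller exponent.

\section{Larger Values for $c$}

Suppose that intervals $(x,x+x^\theta]$ contain $x^{\theta-o(1)}$ primes. Then the argument of Section~\ref{secpower} works for all $c<2-\theta$. For example, under the Riemann hypothesis, equality holds in Theorem~\ref{mainthm} for $c_*<c<3/2$.

The restriction $c\le1.9$ has a different source. In the lattice point argument we allow every pair of words to serve one prime, and this is too wasteful when $c$ is near $2$. For larger $c$ a weaker bound is available. Let $k\ge1$ be an integer and $c>2k$. If $t$ is large, a prime $p\in(2^{t-1},2^t)$ counted by $M_1(Q,c)$ has $\sum_{r=1}^{p-1}w_{2kt}(r/p)>4\epsilon^2$. So (\ref{farey}) gives
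\[
M_1(Q,c)\le Q^{2\delta(k)+o(1)},
\]
and this exponent decreases exponentially with $k$.

It seems plausible that $M_1(Q,c)\le Q^{\max(2-c,0)+o(1)}$ for every $c>c_*$. We have not proved this for $c>1.9$, and we leave it as a problem for further study.

\end{document}
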